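\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

{\theorembodyfont{\slshape}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}}
{\theorembodyfont{\rmfamily}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{rem}[thm]{Remark}
 \newtheorem{exa}[thm]{Example}}

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
 {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{{\rm d}}
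\newcommand{\pf}{{\rm perfd}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\edim}{edim}

\begin{document}

\title{Regularity of quotients by finite groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the invariants $A=B^G$ of a finite group, acting on a regular local ring $B$ and trivially on its algebraically closed residue field, form a regular ring. If $|G|=p^n$, where $p$ is the residue characteristic, we prove that this happens if and only if there are $y_1,\dots,y_n\in B$ whose monomials with exponents less than $p$ form an $A$-basis of $B$. For an arbitrary group, we prove that regularity of $A$ forces $B$ to be generated over $A$ by at most as many elements as $|G|$ has prime factors, counted with multiplicity. This bound is optimal.
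\end{abstract}

\section*{Introduction}

Whether the quotient of a regular scheme by a finite group is regular is a local question about a regular local ring $B$, an inertia group $G$, and the ring $A=B^G$. When $|G|$ is invertible, the theorem of Shephard--Todd, Chevalley and Serre answers it: $A$ is regular exactly when $G$ is generated by pseudo-reflections \cite{Chevalley,Serre}. Wild actions need not be linearizable, and much less is known about them.

Let $G=\langle\sigma\rangle$ have prime order $p$, and let $\I_\sigma\subset B$ be the ideal generated by all $\sigma(b)-b$. Wewers \cite[Theorem 1.3]{Wewers} proved that $A$ is regular if $\I_\sigma$ is generated by a power of a regular parameter and a further condition holds. Kir\'aly and L\"utkebohmert \cite[Theorem 2]{KL} showed that $\I_\sigma$ is principal if and only if $B=A[y]$ for some $y$, and that $A$ is then regular. They conjectured the converse and proved it for $p\le3$. For larger groups, Chen \cite{Chen} has recently obtained criteria for linear actions. Liu \cite{Liu} has a criterion for non-linear actions which assumes that some subgroup of index prime to $p$ has regular invariants; for $p$-groups this is the conclusion itself.

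Our main result (Theorem \ref{main}) gives a necessary and sufficient condition for all $p$-groups, and an optimal bound for all finite groups. It holds in equal and in mixed characteristic, with no hypothesis on the ramification. The case $|G|=p$ contains Wewers' theorem and the conjectured converse. The general case does not follow from this by induction, because $A$ can be regular while every intermediate ring of invariants is singular (Example \ref{exa2}).

The idea is to study the closed fibre $N=B/\m_AB$ through its linear operators. We show that all operators are generated by divided differences $(\sigma-1)/f$ and by operators which are derivations up to simpler terms. These come from two sources: the topology of the ramification locus, and the tower obtained by extracting $p$-power roots of parameters of $A$. As in \cite{Liu}, the Cohen--Macaulay property of the absolute integral closure is an essential tool.

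\section{The main result}\label{sec1}

\subsection{}
Throughout, $(B,\m,k)$ is a regular local ring, $G\subset\Aut(B)$ is a finite group and $A=B^G$. We keep the standing assumptions of \cite{Wewers}: the field $k$ is algebraically closed, $G$ acts trivially on it, $A$ is noetherian, and $B$ is finite over $A$.

We write $\nu(m)$ for the number of prime factors of $m$, counted with multiplicity. For a family $b=(b_j)$ of $|G|$ elements of $B$ we put
\[
 \Delta(b):=\det\big(\sigma(b_j)\big)_{\sigma\in G,\,j},
\]
and we let $\D_G\subset B$ be the ideal generated by all these determinants. It is defined by the action alone, without reference to $A$.

We call $y_1,\dots,y_n\in B$ a {\sl $p$-basis} of $B$ over $A$ if the monomials
\[
 y^\alpha=y_1^{\alpha_1}\cdots y_n^{\alpha_n},\qquad 0\le\alpha_i<p,
\]
form a basis of the $A$-module $B$. We do not require $y_i^p\in A$.

\begin{thm}\label{main}
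{\rm(1)} Suppose that ${\rm char}(k)=p$ and $|G|=p^n$. The following are equivalent.
\begin{enumerate}
\item $A$ is regular.
\item $B$ has a $p$-basis $y_1,\dots,y_n$ over $A$.
\item There are $y_1,\dots,y_n\in B$ such that $\D_G$ is generated by $\Delta\big((y^\alpha)_{0\le\alpha_i<p}\big)$.
\end{enumerate}
{\rm(2)} Let $G$ be arbitrary. Then $A$ is regular if and only if $B$ has an $A$-basis consisting of monomials in $\nu(|G|)$ elements. In this case $B$ has a regular system of parameters in which all but at most $\nu(|G|)$ members are $G$-invariant.
\end{thm}

The substance of the theorem lies in the consequences drawn from the regularity of $A$. The proof occupies Sections \ref{sec2}--\ref{sec5}.

\begin{rem}\label{rem1}
If $A$ is regular, then by (2) every ideal $\I_\sigma$, $\sigma\in G$, can be generated by $\nu(|G|)$ elements. For $|G|=p$, Condition (ii) says $B=A[y]$. Together with \cite[Theorem 2]{KL}, this shows that $A$ is regular if and only if $\I_\sigma$ is principal, which answers \cite[Question 1.7]{Wewers}. For groups that are not $p$-groups, we do not determine which monomials can be used in (2).
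\end{rem}

\subsection{}
In the following examples ${\rm char}(k)=p$. We first show that the number of generators cannot be lowered.

\begin{exa}\label{exa1}
Let $m=\ell_1\cdots\ell_r$ with primes $\ell_i$. Let the $i$th factor of $\prod\mathbb{Z}/\ell_i$ act on the $i$th variable of $k[[x_1,\dots,x_r]]$, by a root of unity if $\ell_i\ne p$ and by $x_i\mapsto x_i/(1+x_i)$ if $\ell_i=p$. Then $A$ is regular and $B/\m_AB=k[x]/(x_i^{\ell_i})$ needs $\nu(m)$ generators.

The bound is also attained by cyclic $p$-groups. Let $\sigma$ act on the Witt vector $z=(z_1,\dots,z_n)$ by $z\mapsto z+1$. Then $\sigma(z_i)=z_i+\phi_i(z_1,\dots,z_{i-1})$, and the components of $F(z)-z$ are invariants of the form $z_i^p-z_i+\psi_i(z_1,\dots,z_{i-1})$. Put $x_i=t^{w_i}z_i$, with $t$ invariant and $0<w_1\ll\dots\ll w_n$. Then $\sigma$ acts on $B=k[[t,x]]$ with order $p^n$. Multiplying the $i$th invariant by $t^{pw_i}$ gives $u_i\in A$ with $u_i\equiv x_i^p \pmod t$. As $B$ is free of rank $p^n$ over $k[[t,u]]$, we get $A=k[[t,u]]$. So $B$ needs $n$ generators.
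\end{exa}

For $|G|=p^2$, principality of the ideals $\I_\sigma$ is neither necessary nor sufficient for regularity.

\begin{exa}\label{exa2}
Let $h$ be a $2\times2$ matrix of variables, $t=\det h$, and $x$ a column of two further variables. Let $c\in G=\FF_p^2$ act on $B=k[[h,x]]$ by fixing $h$ and sending $x$ to $x+thc$. The entries of
\[
 u=x^{(p)}-t^{p-2}\,h^{(p)}\,{\rm adj}(h)\,x
\]
are invariant, where $(p)$ denotes the entrywise $p$th power. Comparing ranks gives $A=k[[h,u]]$, which is regular. For $c\neq0$, however, the ideal $\I_c$ is generated by the two entries of $thc$ and is not principal. By Remark \ref{rem1}, no subgroup of order $p$ has regular invariants.
\end{exa}

\begin{exa}
Let $s\in k\setminus\FF_p$. On $B=k[[t,a,x,y]]$ let $\sigma_1,\sigma_2$ fix $t,a$ and translate $(x,y)$ by $(t,0)$ and $(st,at)$, respectively. Then $\I_\sigma=(t)$ for every $\sigma\ne1$ in $G=\langle\sigma_1,\sigma_2\rangle$. On the regular ring $B^{\sigma_1}=k[[t,a,x^p-t^{p-1}x,y]]$, the ideal attached to $\sigma_2$ is $(t^p,at)$. Hence $A$ is not regular.
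\end{exa}

\section{Derivations of artinian algebras}\label{sec2}

\subsection{}
In this section ${\rm char}(k)=p>0$, $(N,\n)$ is a finite-dimensional local $k$-algebra, and $G$ is a finite group acting on $N$ by $k$-algebra automorphisms. Elements of $\End_k(N)$ are called {\sl operators}; the ring $N$ operates by multiplication. We fix a finite set $\Theta$ of operators. Each $\theta\in\Theta$ comes with elements $\sigma\in G$ and $f\in\n$ such that
\begin{equation}\label{eqtheta}
 \sigma=1+f\theta,\qquad \theta(ab)=\theta(a)b+\sigma(a)\theta(b),
\end{equation}
and we assume that these $\sigma$ generate $G$. Let $H_0$ be the algebra of operators generated by $N$ and $\Theta$. It contains the image of $G$.

\begin{defn}
Let $H\supset H_0$ be an algebra of operators. An operator $\delta$ is a {\sl derivation modulo $H$} if there are finitely many $h_i,h_i'\in H$ with
\begin{equation}\label{eqder}
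 \delta(ab)=\delta(a)b+a\delta(b)+\sum_i h_i(a)h_i'(b)\qquad\text{for all }a,b\in N.
\end{equation}
An algebra of operators is {\sl admissible} if it arises from $H_0$ in finitely many steps, each of which adjoins a derivation modulo the algebra obtained so far.
\end{defn}

\begin{prop}\label{propalg}
Suppose that $\End_k(N)$ is admissible.
\begin{enumerate}
\item We have $\edim N\le\nu(\dim_kN)$.
\item If $G$ is a $p$-group, then $N$ has a $p$-basis over $k$.
\end{enumerate}
\end{prop}

The proof degenerates $N$ to a graded algebra on which the extra terms in \eqref{eqder} disappear.

\subsection{}
Let $\delta_1,\dots,\delta_r$ be the operators adjoined successively to reach $\End_k(N)$. We choose a set of {\sl letters} with integer weights $w$, differently for the two parts of the proposition.
\begin{itemize}
\item For (i): the elements of $N$ and of $G$ have weight $0$, and each $\theta\in\Theta$ has weight $1$.
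\item For (ii): the elements of $N$ have weight $0$, each $\sigma-1$ ($\sigma\in G$) has weight $-1$, and each $\theta\in\Theta$ has weight $2\dim_kN$.
\end{itemize}
The weight of a word is the sum of the weights of its letters. In both cases we add the letters $\delta_1,\dots,\delta_r$ in turn. For each of them we write \eqref{eqder} with $h_i,h_i'$ words in the earlier letters, and choose the new weight larger than $2\dim_kN$ and larger than all $w(h_i)+w(h_i')$.

Every letter $h$, and hence every word $h$, satisfies a rule
\begin{equation}\label{eqleib}
 h(ab)=\sum h'(a)h''(b),\quad\text{with words } h',h'' \text{ such that } w(h')+w(h'')\le w(h).
\end{equation}

Words of weight $0$ preserve $\n$, and words of negative weight map $N$ into $\n$. In case (i) this is clear. In case (ii), $N$ has a complete flag of $G$-stable ideals, and $G$ acts trivially on the successive quotients. So a word in the letters $c\in N$ and $\sigma-1$ is zero once it has $\dim_kN$ letters of the second kind. A nonzero word with $s\ge1$ letters of positive weight therefore has weight at least $2s\dim_kN-(s+1)(\dim_kN-1)>0$. For the remaining words the assertion is again clear.

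Define ideals
\[
 F^m:=\{\,a\in N\mid h(a)\in\n\text{ for all words $h$ with }w(h)<m\,\}.
\]
Then $F^0=N$ and $F^1=\n$. Since the words span $\End_k(N)$, we have $F^m=0$ for large $m$. By \eqref{eqleib}, $F^mF^{m'}\subset F^{m+m'}$. Let $\Gamma=\bigoplus F^m/F^{m+1}$. Then
\[
 \Gamma_0=k,\qquad \dim_k\Gamma=\dim_kN,\qquad \edim\Gamma\ge\edim N.
\]
A word $h$ induces an operator $\bar h$ of degree $-w(h)$ on $\Gamma$. Letters from $N$ induce scalars, and by the choice of weights each $\bar\delta_i$ is a derivation.

\begin{lem}\label{lemsimple}
Let $\Lambda\subset\Gamma$ be a graded subalgebra stable under all $\bar h$. Then $0$ and $\Lambda$ are the only ideals of $\Lambda$ stable under all $\bar h$.
\end{lem}

\proof Let $a\in\Lambda$ be nonzero, with top component in degree $m$. By the definition of $F^m$ and $F^{m+1}$, some word $h$ of weight $m$ maps this component to a nonzero scalar. As $\bar h$ kills the components of lower degree, $\bar h(a)$ is a unit.\Endproof

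\subsection{}
For an element $\ell$ of a $k$-algebra $\Lambda$, put $\Lambda[\epsilon]_\ell=\Lambda[\epsilon]/(\epsilon^2-\ell\epsilon)$. A $k$-linear map $\partial:\Lambda\to\Lambda$ is an {\sl $\ell$-derivation} if
\[
 t:\Lambda\to\Lambda[\epsilon]_\ell,\qquad a\mapsto a+\epsilon\,\partial(a)
\]
is a ring homomorphism. Explicitly, $\partial(1)=0$ and $\partial(ab)=\partial(a)b+a\partial(b)+\ell\,\partial(a)\partial(b)$. We say that $\partial$ {\sl acts} on a module $M$ if there is a $t$-semilinear map $M\to M\otimes_\Lambda\Lambda[\epsilon]_\ell$ which is the identity modulo $\epsilon$.

\begin{lem}\label{lemfit}
Let $\Lambda$ be a finite-dimensional local $k$-algebra with a family of $\ell$-derivations, for various nilpotent $\ell$. Suppose that no ideal other than $0$ and $\Lambda$ is stable under the family. If all members of the family act on a finite $\Lambda$-module $M$, then $M$ is free.
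\end{lem}

\proof The induced map $M\otimes_{\Lambda,t}\Lambda[\epsilon]_\ell\to M\otimes_\Lambda\Lambda[\epsilon]_\ell$ is surjective, since $\epsilon$ is nilpotent. Hence every Fitting ideal $\fa$ of $M$ satisfies $t(\fa)\subset\fa\Lambda[\epsilon]_\ell$, which means $\partial(\fa)\subset\fa$. So all Fitting ideals are $0$ or $\Lambda$.\Endproof

If $\partial$ preserves a subalgebra $\Lambda'$ containing $\ell$, then it acts on $\Omega_{\Lambda/\Lambda'}$, by functoriality of differentials. We also need the following observation.

\begin{lem}\label{lemomega}
Let $\Lambda=k[[z_1,\dots,z_m]]/\fa$ be artinian, with $\fa\subset(z)^2$. If $\Omega_{\Lambda/k}$ is free, then $\fa$ is generated by elements of $k[[z_1^p,\dots,z_m^p]]$. In particular $p^m$ divides $\dim_k\Lambda$.
\end{lem}

\proof The $\dd z_i$ are minimal generators of $\Omega_{\Lambda/k}$, hence a basis. So $\fa$ is stable under all $\partial/\partial z_i$. These derivations and the $z_i$ generate the full endomorphism ring of the free module $k[[z]]$ over $k[[z_1^p,\dots,z_m^p]]$, and the claim follows.\Endproof

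\subsection{Proof of Proposition \ref{propalg}.}
We start with (ii). We have
\begin{align*}
 (\sigma-1)(ab)&=(\sigma-1)(a)\,b+a\,(\sigma-1)(b)+(\sigma-1)(a)\,(\sigma-1)(b),\\
 \theta(ab)&=\theta(a)b+a\theta(b)+(\sigma-1)(a)\,\theta(b).
\end{align*}
In both lines the last term has smaller weight than the others. So all letters outside $N$ induce derivations of $\Gamma$, and $\Omega_{\Gamma/k}$ is free by Lemmas \ref{lemsimple} and \ref{lemfit}. The $p$th powers of the elements of positive degree generate a proper stable ideal, which must be zero. By Lemma \ref{lemomega}, $\Gamma=k[z_1,\dots,z_n]/(z_1^p,\dots,z_n^p)$ with homogeneous $z_i$. (This is Harper's theorem \cite{Harper}.) Lifts of the $z_i$ form a $p$-basis of $N$.

For (i), let $\Gamma'\subset\Gamma$ be the subalgebra generated by $\Gamma_1$, and put $\Gamma''=\Gamma/\Gamma_1\Gamma$. By \eqref{eqtheta} we have $\bar\sigma=1+\ell\bar\theta$, where $\ell\in\Gamma_1$ is the class of $f$, and $\bar\theta$ is an $\ell$-derivation of degree $-1$. The $\bar\delta_i$ kill $\Gamma_1$. All these operators preserve $\Gamma'$, and an ideal of $\Gamma$ or $\Gamma'$ which is stable under the $\bar\theta$ is stable under $G$. By Lemma \ref{lemsimple}, we may therefore apply Lemma \ref{lemfit} to both $\Gamma$ and $\Gamma'$, with the family consisting of the $\bar\theta$ and the $\bar\delta_i$. We do so three times.

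First, $\Gamma$ is a free $\Gamma'$-module. Hence $\dim_k\Gamma=\dim_k\Gamma'\cdot\dim_k\Gamma''$.

Second, write $\Gamma'=\Sym(\Gamma_1)/J$. Each $\partial$ in the family lifts to an $\ell$-derivation of $\Sym(\Gamma_1)$, by $v\mapsto v+\epsilon\,\partial(v)$ for $v\in\Gamma_1$. The lift preserves $J$ and $J^2$. So $J/J^2$ is free over $\Gamma'$, and $J$ is generated by a regular sequence by the theorem of Ferrand and Vasconcelos \cite[Theorem 2.2.8]{BH}. (For ideals of generalized invariants this conclusion is due to Kac and Peterson \cite{KP}.) The sequence can be taken homogeneous, and it consists of $\dim_k\Gamma_1$ forms of degree at least $2$. The product of their degrees is $\dim_k\Gamma'$. Hence $\nu(\dim_k\Gamma')\ge\dim_k\Gamma_1$.

Third, $\Omega_{\Gamma/\Gamma'}$ is free over $\Gamma$, so $\Omega_{\Gamma''/k}$ is free over $\Gamma''$. Lemma \ref{lemomega} gives $\nu(\dim_k\Gamma'')\ge\edim\Gamma''$. Altogether,
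\[
 \edim N\le\edim\Gamma\le\dim_k\Gamma_1+\edim\Gamma''\le\nu(\dim_k\Gamma)=\nu(\dim_kN).
\]
This proves Proposition \ref{propalg}.\Endproof

\section{Sheaves and perfectoid rings}\label{sec3}

\subsection{}\label{secsetup}
In this section and the next, $B$ is complete of dimension $d\ge1$, ${\rm char}(k)=p>0$, and $A$ is regular. Then $B$ is free of rank $|G|$ over $A$. Let $S=B^+=A^+$ be the absolute integral closure, and put
\[
 X=\Spec B,\qquad N=B/\m_AB,\qquad T=S/\m_AS.
\]
Choose regular parameters $a_1,\dots,a_d$ of $A$, including $p$ if $p\notin\m_A^2$, and compatible $p$-power roots of them in $S$. The rings $A_e=A[a_1^{1/p^e},\dots,a_d^{1/p^e}]$ are regular; let $A_\infty$ be their union. Define $B_e$ and $B_\infty$ in the same way, from regular parameters $b_1,\dots,b_d$ of $B$.

A hat denotes $p$-adic completion, and $P^\flat$ is the tilt of a perfectoid ring $P$. We put $S^\flat=\hat S^\flat$; it surjects onto $S/p$. In equal characteristic, perfectoid means perfect, hats and tilts have no effect, and perfectoidization is perfection. We use the following results.

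\begin{itemize}
\item[(F1)] If $D$ is a complete noetherian local domain of residue characteristic $p$, then $H^i_{\m_D}(D^+)=0$ for $i<\dim D$ (\cite{HH} and \cite[Theorem 5.1]{Bhatt}).
\item[(F2)] The rings $\hat A_\infty$, $\hat B_\infty$, $\hat S$, and $\widehat{S/J}$ for a radical ideal $J$, are perfectoid. So is the derived $p$-completed tensor product of two perfectoid rings over a third (\cite[Example 3.4]{BIM}, \cite[Proposition 2.1.11]{CS}, \cite[Proposition 8.13]{BS}).
\item[(F3)] An integral algebra $D$ over a ring with perfectoid completion has an initial perfectoid $D$-algebra $D_\pf$. It is the derived global sections of the structure sheaf on the arc site of $\hat D$ (\cite[Theorem 10.11, Corollaries 8.11 and 8.14]{BS}). In particular $D\mapsto D_\pf$ satisfies descent, in the derived sense, for finite coverings by closed subschemes.
\item[(F4)] (Andr\'e's lemma.) If $P$ is perfectoid and $b\in P$, then the ring $\big(P[u^{1/p^\infty}]/(u-b)\big)_\pf$ is $p$-completely flat over $P$ (\cite[Theorem 7.14 and its proof]{BS}).
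\item[(F5)] If $D$ is a noetherian local complete intersection, then the \'etale cohomology with supports $H^i_{\m_D}(\Spec D,\FF_p)$ vanishes for $i<\dim D$ (\cite[Theorem 1.1.1]{CS}).
\end{itemize}

By (F1), $S\Lo_BN=T$, and $T$ is free over $N$ and over each $A_e/\m_AA_e$. Likewise $S\Lo_Bk=S/\m S$ is flat over $B_\infty/\m B_\infty$. Moreover,
\begin{equation}\label{eqplus}
 \Tor^B_i\big(k,(B/\q)^+\big)=0\qquad\text{for }\q\in X\text{ and }i>\hgt\q.
\end{equation}
For a perfectoid $\hat S$-algebra $P$, both $P^\flat\Lo_{S^\flat}S/p$ and $P\Lo_{\hat S}S/p$ are naturally identified with $W(P^\flat)\Lo_{W(S^\flat)}S/p$. Hence, naturally in $P$,
\begin{equation}\label{eqtilt}
 P^\flat\Lo_{S^\flat}T=P\Lo_{\hat S}T=P\Lo_BN.
\end{equation}

\subsection{}
Sheaves are \'etale sheaves of $\FF_p$-vector spaces. We write $\FF_Z$ for the constant sheaf $\FF_p$ on a closed subset $Z$, and $\bar x$ for a geometric point over $x$. The following functor is modelled on the Riemann--Hilbert functor of Bhatt and Lurie \cite{BL}.

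\begin{lem}\label{lemphi}
There is an exact functor $\Phi$ from sheaves on $X$ to $S^\flat$-modules which commutes with filtered colimits, carries natural products $\Phi(F)\otimes\Phi(F')\to\Phi(F\otimes F')$, and has the following properties.
\begin{enumerate}
\item For a finite morphism $\pi:\Spec B'\to X$ there is a ring isomorphism $\Phi(\pi_*\FF_p)=\big((B'\otimes_BS)_\pf\big)^\flat$, natural in $B'$.
\item Put $\Phi_T(F)=\Phi(F)\Lo_{S^\flat}T$. As a complex of $N$-modules, $\Phi_T(F)$ has Tor-dimension at most $d$. It has Tor-dimension at most $1$ if $F=\FF_{V(f)}$ with $f\in B$, and at most $\hgt x$ if $F=\bar x_*\FF_p$.
\end{enumerate}
\end{lem}

\proof For a closed subset $Z\subset\Spec S$ with radical ideal $J$, let $\cS(Z)$ be the tilt of $\widehat{S/J}$. The restriction maps are surjective, and
\begin{equation}\label{eqmv}
 0\to\cS(Z\cup Z')\to\cS(Z)\oplus\cS(Z')\to\cS(Z\cap Z')\to0
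\end{equation}
is exact. Before tilting this is (F3). It passes to the tilts because they are derived complete and the sequence becomes exact after applying $\Lo_{S^\flat}S/p$.

The local rings of $S$ are strictly henselian. So the pullback of a constructible sheaf $F$ to $\Spec S$ is a constructible Zariski sheaf, and it comes from a finite $T_0$ quotient space $\Pi$ of $\Spec S$. For $z\in\Pi$ let $Z_z$ be the preimage of the closure $\overline{\{z\}}$. Both $z\mapsto F_z^\vee$ and $z\mapsto\cS(Z_z)$ are functors on $\Pi$, covariant for specialization. Set
\[
 \Phi(F):=\Hom_\Pi(F^\vee,\cS)\subset\prod_{z\in\Pi}F_z\otimes\cS(Z_z),
\]
with the componentwise products.

By \eqref{eqmv}, the limit of $\cS$ over a closed subset of $\Pi$ is $\cS(Z)$, where $Z$ is its preimage. Thus $\Phi(\FF_Z)=\cS(Z)$. Also, $\cS(Z_z)$ surjects onto the limit of $\cS$ over the proper specializations of $z$. This says that $\cS$ is an injective functor on $\Pi$, so $\Phi$ is exact. Every sheaf on $\Pi$ with finite stalks is an iterated extension of kernels of surjections $\FF_Z\to\FF_{Z'}$. Hence $\Phi(F)$ does not change when $\Pi$ is refined. We extend $\Phi$ to all sheaves by filtered colimits.

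(i) Monic polynomials over $S$ split. So $\Spec(B'\otimes_BS)$ is covered by finitely many closed subschemes $Z_i$, each isomorphic to a finitely presented closed subscheme of $\Spec S$. The pullback of $\pi_*\FF_p$ is the equalizer of $\bigoplus\FF_{Z_i}\rightrightarrows\bigoplus\FF_{Z_i\cap Z_j}$, the intersections being formed in $\Spec(B'\otimes_BS)$. By (F3), the tilt of $(B'\otimes_BS)_\pf$ is the corresponding equalizer of the rings $\cS(\,\cdot\,)$.

(ii) Since $N$ is artinian and local, it suffices to bound the homology of $k\Lo_N\Phi_T(F)$. If $\Phi(F)=P^\flat$, this complex is $k\Lo_BP$ by \eqref{eqtilt}. As $B$ is regular, the bound $d$ holds for the sheaves $\FF_Z$. It passes to kernels of surjections, to extensions and to filtered colimits, so it holds for all $F$. The bound for $\FF_{V(f)}$ holds because $\sqrt{fS}=\bigcup_mf^{1/m}S$ is a flat ideal of $S$.

Finally, let $x$ correspond to $\q$, and put $S'=(B/\q)^+$. The sheaf $\bar x_*\FF_p$ is the colimit of the $\pi_*\FF_p$ over the finite $B$-subalgebras of $S'$. By (i) we have to bound $k\Lo_BP$ for $P=(S'\otimes_BS)_\pf$. Let $E=(S'\otimes_BB_\infty)_\pf$. By (F2), $P$ is the completion of $E\Lo_{B_\infty}S$. Therefore
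\[
 k\Lo_BP=(k\Lo_BE)\otimes_{B_\infty/\m B_\infty}S/\m S,
\]
which is a flat base change. The ring $E$ is obtained from $\hat S'$ by applying the construction (F4) to $b_1,\dots,b_d$ in turn. So $k\Lo_BE$ is in turn a flat base change of $k\Lo_BS'$, and \eqref{eqplus} finishes the proof.\Endproof

\section{Operators attached to the ramification locus}\label{sec4}

\subsection{}
Let $W=\Spec(B\otimes_AB)$, with second projection $q:W\to X$. The map $q$ is finite and flat. It is a base change of a map between regular rings, so the local rings of $W$ are complete intersections. The scheme $W$ is the union of the graphs $X_g\cong X$, $g\in G$, defined by $a\otimes b\mapsto g(a)b$. Two graphs $X_g$ and $X_{\sigma g}$ meet over $\q\in X$ if and only if $\I_\sigma\subset\q$.

An {\sl edge} is a triple $\gamma=(g,\sigma,f)$, where $g,\sigma\in G$, $\sigma\ne1$, and $f$ is a chosen generator of a height one prime containing $\I_\sigma$. We put
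\[
 Z_\gamma=X_g\cap q^{-1}V(f)\subset X_{\sigma g},\qquad \theta_{\sigma,f}=(\sigma-1)/f.
\]

\begin{lem}\label{lemres}
There is a resolution $0\to\FF_p\to C^0\to C^1\to\cdots$ on $W$ with
\[
 C^0=\bigoplus_g\FF_{X_g},\qquad C^1=\bigoplus_\gamma\FF_{Z_\gamma},\qquad(\dd u)_\gamma=u_{\sigma g}-u_g,
\]
in which $C^j$, for $j\ge2$, is a direct sum of sheaves $\bar x_{\alpha*}\FF_p$ with $\hgt x_\alpha\le j$. Choose $g_\alpha\in G$ with $x_\alpha\in X_{g_\alpha}$. There is a chain map $\mu:C\otimes C\to C$ which is componentwise multiplication in degree $0$ and satisfies
\begin{equation}\label{eqmu}
 \mu(u\otimes c)_\alpha=\mu(c\otimes u)_\alpha=u_{g_\alpha}c_\alpha\qquad(u\in C^0,\ c\in C^j,\ j\ge2).
\end{equation}
\end{lem}

\proof Say that $F$ has {\sl defect $\le j$} if $H^i_{\bar x}(\Spec\OO^{\rm sh}_{W,x},F)=0$ for all $x\in W$ and all $i<\hgt x-j$. Two facts follow from the definition. A quotient of a sheaf of defect $\le j+1$ by a subsheaf of defect $\le j$ has defect $\le j+1$. And if $F$ has defect $\le j$, then the generic points of the support of a constructible subsheaf of $F$ have height $\le j$.

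By (F5), $\FF_p$ and $C^0$ have defect $\le0$, and $C^1$ has defect $\le1$. So $Q^1=C^0/\FF_p$ has defect $\le1$. The map $Q^1\to C^1$ is injective at points of height $\le1$, by the definition of the edges. Hence it is injective, and its cokernel $Q^2$ has defect $\le2$.

Suppose that $Q^j$ has defect $\le j$, with $j\ge2$. The category of sheaves on $W$ is locally noetherian \cite[IX, \S2]{SGA4}, so direct sums of the injective sheaves $\bar x_*\FF_p$ are injective. Every nonzero subsheaf of $Q^j$ contains a nonzero constructible subsheaf $F$ whose support has minimal closure. If $x$ is a generic point of this closure, then $\hgt x\le j$, and $F\to\bar x_*F_{\bar x}$ is injective by minimality. A maximal direct sum of such subsheaves $F$ is essential in $Q^j$. Extending its embedding, we obtain an injection $Q^j\to C^j$ with $C^j$ of the stated form. The cohomology of $\bar x_*\FF_p$ with supports at any point other than $x$ vanishes. So $C^j$ has defect $\le j$, and $Q^{j+1}=C^j/Q^j$ has defect $\le j+1$. This constructs the resolution.

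In degree $1$ we set $\mu(u\otimes c)_\gamma=u_gc_\gamma$ and $\mu(c\otimes u)_\gamma=c_\gamma u_{\sigma g}$. Let $j\ge2$, and suppose that $\mu$ is defined in lower degrees. Since $C\otimes C$ is a resolution of $\FF_p$, the rule $\mu\dd=\dd\mu$ defines $\mu$ on the coboundaries of degree $j$. Formula \eqref{eqmu} defines it on $(C^0\otimes C^j)\oplus(C^j\otimes C^0)$.

The two definitions agree on the intersection. Indeed, consider a coboundary in a stalk of this direct sum. The components of its differential in bidegrees $(1,j)$, $(0,j+1)$, $(j,1)$ and $(j+1,0)$ vanish, and these bidegrees are distinct. So it equals $1\otimes\dd c+\dd c'\otimes1$ with $c,c'\in C^{j-1}$, and both definitions give $\dd c+\dd c'$. As $C^j$ is injective, $\mu$ extends to $(C\otimes C)^j$.\Endproof

\subsection{}
The maps $\theta_{\sigma,f}$ are $A$-linear, so they induce operators on $N$ satisfying \eqref{eqtheta}. We let $\Theta$ be the set of these operators. Exactness of the resolution at $C^0$ at the closed point says that the edges connect $G$. So the elements $\sigma$ occurring in them generate $G$, and we are in the setting of Section \ref{sec2}.

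We view $\End_k(N)$ as an $N$-module by multiplication on values. For an $N$-module $M$ we have $\Hom_k(N,M)=\End_k(N)\otimes_NM$. If $H\supset N$ is an algebra of operators, we say that a $k$-linear map $\lambda:N\to M$ is {\sl defined over $H$} if it maps to zero in $(\End_k(N)/H)\otimes_NM$. This property is preserved by composition with $N$-linear maps. For free $M$ it means that all {\sl coordinates} $\varphi\lambda$, $\varphi\in\Hom_N(M,N)$, lie in $H$.

Let $R=(B\otimes_AS)_\pf$ and $\bar R=R/\m_AR$. We regard $\bar R$ as an $N$-algebra through the second factor, and we let $\iota:N\to\bar R$ be the ring homomorphism given by the first factor.

\begin{prop}\label{propram}
The map $\iota$ is defined over an admissible algebra.
\end{prop}

\proof For sheaves on $W$ we abbreviate $\Phi_T(q_*-)$ to $\Phi_T$. By Lemma \ref{lemphi} (i) and \eqref{eqtilt}, $\Phi_T(\FF_p)=R\Lo_BN$.

{\sl Step 1: a filtered model.} Let $\bar C$ be the quotient of $C$ by the terms of degree $>d$, filtered by degree. Applying $\Phi_T$ gives a filtered complex of $N$-modules, with a product induced by $\mu$. By Lemma \ref{lemphi} (ii), its $j$th graded piece $\Phi_T(C^j)[-j]$ has Tor-amplitude in $[0,j]$. Flat $N$-modules are free, so this piece is represented by a complex $K_j$ of free modules in degrees $0,\dots,j$. We take $K_0=\Map(G,T)$, and for $j\ge2$ we take $K_j=\bigoplus_\alpha K_\alpha$, following the decomposition of $C^j$.

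The filtered complex is then represented by $K=\bigoplus_{j=0}^dK_j$, with a differential which maps $K_i$ into $\bigoplus_{j\ge i}K_j$ and has diagonal components the differentials $\dd_j$ of the $K_j$. The graded pieces of $K\otimes_NK$ are bounded complexes of free modules. So the product is represented by a chain map
\[
 \mu:K\otimes_NK\to K,\qquad\mu(K_i\otimes K_{i'})\subset\bigoplus_{j\ge i+i'}K_j.
\]

The cone of $\FF_p\to\bar C$ is $Q^{d+1}[-d]$. By Lemma \ref{lemphi} (ii), its image under $\Phi_T$ has Tor-amplitude in degrees $\ge0$. Hence, for every $N$-module $M$, the map
\[
 H^i\big(M\Lo_N\Phi_T(\FF_p)\big)\to H^i(M\otimes_NK)
\]
is injective for $i\le0$. As $K$ has no terms in negative degrees, $\Phi_T(\FF_p)=\bar R$ is a free module. We also obtain an $N$-linear map $\rho:\bar R\to K^0$, with values in the cocycles, which stays injective after tensoring with any $M$.

A morphism from a free module to $K$ in the derived category is the same as a linear map to the cocycles of degree $0$. Therefore $\rho(xy)=\mu(\rho(x)\otimes\rho(y))$. Put $\kappa=\rho\iota$, with components $\kappa_j:N\to K_j^0$. Then
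\begin{equation}\label{eqkappa}
 \dd\kappa(a)=0,\qquad\kappa(ab)=\mu\big(\kappa(a)\otimes\kappa(b)\big),\qquad\kappa_0(a)=(g(a))_{g\in G}.
\end{equation}
It suffices to construct an admissible algebra containing all coordinates of $\kappa$. We do this by induction on $j$.

{\sl Step 2: $j\le1$.} Consider the complex $\Map(G,B)\to\bigoplus_\gamma B/fB$ with differential $u\mapsto(u_{\sigma g}-u_g)_\gamma$. It receives a map from $B\otimes_AB$, and it has the free model
\[
 K':\quad\Map(G,B)\oplus\bigoplus_\gamma B\longrightarrow\bigoplus_\gamma B,\qquad(u,c)\mapsto(u_{\sigma g}-u_g-fc_\gamma)_\gamma.
\]
By the naturality in Lemma \ref{lemphi} (i) and \eqref{eqtilt}, the map from $(B\otimes_AB)\otimes_BN$ to $K/\bigoplus_{j\ge2}K_j$ factors through $K'\otimes_BN$ in the derived category. Hence $(\kappa_0,\kappa_1)$ is the composite of
\[
 a\mapsto\big((g(a))_g,\ (\theta_{\sigma,f}(g(a)))_\gamma\big)
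\]
with an $N$-linear map. So its coordinates lie in $H_0$.

{\sl Step 3: $j\ge2$.} Suppose that the coordinates of $\kappa_0,\dots,\kappa_{j-1}$ lie in an admissible algebra $H$. Fix a summand $K_\alpha$ of $K_j$ and a linear form $\varphi:K_\alpha^0\to N$. Put $\delta=\varphi\kappa_\alpha$ and $g=g_\alpha$.

By \eqref{eqkappa}, $\delta(ab)$ is the sum of the terms $\varphi\big(\mu(\kappa_i(a)\otimes\kappa_{i'}(b))_\alpha\big)$ with $i+i'\le j$. If $i,i'<j$, such a term is a finite sum of products $h(a)h'(b)$ with $h,h'\in H$.

Now let $(i,i')=(0,j)$. By \eqref{eqmu}, the component $\Map(G,N)\otimes K_j\to K_\alpha$ of $\mu$ is homotopic to $u\otimes c\mapsto u_gc_\alpha$. Since $K_\alpha^{-1}=0$, the difference in degree $0$ is an $N$-linear function of $u\otimes\dd_jc$. But $\kappa(b)$ is a cocycle, so $\dd_j\kappa_j(b)$ is an $N$-linear function of $\kappa_0(b),\dots,\kappa_{j-1}(b)$. Our term is therefore $g(a)\delta(b)$ plus a sum of products as before. The case $(j,0)$ is symmetric. We obtain
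\[
 \delta(ab)=\delta(a)g(b)+g(a)\delta(b)+\sum h(a)h'(b),\qquad h,h'\in H.
\]
Thus $g^{-1}\delta$ is a derivation modulo $H$. Finitely many operators $\delta$ of this kind span the coordinates of $\kappa_j$. Adjoining the corresponding $g^{-1}\delta$ to $H$ completes the induction.\Endproof

\section{The proof of Theorem \ref{main}}\label{sec5}

\subsection{}
We remain in the setting of \S\ref{secsetup} and descend the tower $(A_e)$. Put $T_e=A_e/\m_AA_e\subset T$, for $0\le e\le\infty$. For finite $e$, let $E_e$ be the set of operators
\[
 \varphi\circ\Psi|_N,\qquad\Psi\in\End_{T_e}(T),\quad\varphi\in\Hom_N(T,N).
\]
Since $T_0=k$ and $N$ is a direct summand of $T$, we have $E_0=\End_k(N)$.

\begin{lem}\label{lemtop}
For some $e$, the set $E_e$ is contained in an admissible algebra.
\end{lem}

\proof Let $\iota_e:N\to T\otimes_{T_e}T$ be the map $a\mapsto a\otimes1$, where the target is an $N$-module through the second factor. By (F2), the completion of $S\Lo_{A_\infty}S$ is a perfectoid $B\otimes_AS$-algebra, so it receives a map from $R$. Reducing modulo $\m_A$, we see that $\iota_\infty$ is the composite of $\iota$ and an $N$-linear map. By Proposition \ref{propram} it is defined over an admissible algebra $H$. As $T\otimes_{T_\infty}T$ is the colimit of the $T\otimes_{T_e}T$, the same holds for $\iota_e$ with some finite $e$. Finally, $\varphi\Psi|_N$ is the composite of $\iota_e$ with the $N$-linear form $t\otimes t'\mapsto\varphi(\Psi(t)t')$, so it lies in $H$.\Endproof

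The device used in the next lemma, projecting derivations from a free extension back to the base, comes from the theory of $p$-bases in exponent one; compare \cite{KN}.

\begin{lem}\label{lemstep}
If $E_{e+1}$ is contained in an admissible algebra $H$, then $E_e$ is contained in an admissible algebra.
\end{lem}

\proof Let $u_i\in T_{e+1}$ be the class of $a_i^{1/p^{e+1}}$. The $u_i$ form a $p$-basis of $T_{e+1}$ over $T_e$, with $u_i^p\in T_e$. Let $\partial_i=\partial/\partial u_i$ be the corresponding $T_e$-derivations. Choose a basis $(v_\lambda)$ of $T$ over $T_{e+1}$, with coordinate maps $\psi_\lambda:T\to T_{e+1}$, and let $D_i\in\End_{T_e}(T)$ act on the coordinates by $\partial_i$. Then
\[
 D_i(ct)=\partial_i(c)t+cD_i(t)\qquad(c\in T_{e+1},\ t\in T).
\]
It follows that $\beta(t,t')=D_i(tt')-D_i(t)t'-tD_i(t')$ is $T_{e+1}$-bilinear, and that the commutators $[D_i,t]$ are $T_{e+1}$-linear.

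For $a,b\in N$ we have $\beta(a,b)=\sum\psi_\lambda(a)\psi_{\lambda'}(b)\beta(v_\lambda,v_{\lambda'})$, a finite sum. The coordinates of $\psi_\lambda|_N$ with respect to an $N$-basis of $T$ lie in $E_{e+1}$. So for every $\varphi\in\Hom_N(T,N)$, the form $\varphi\beta(a,b)$ is a sum of products $h(a)h'(b)$ with $h,h'\in H$. This says that $\varphi D_i|_N$ is a derivation modulo $H$. Hence the algebra $H'$ generated by $H$ and all $\varphi D_i|_N$ is admissible.

Consider the set of all $\Psi\in\End_k(T)$ such that the operator $a\mapsto\varphi\Psi(ta)$ lies in $H'$ for all $t\in T$ and all $\varphi$. This set is a subalgebra: to treat a composite $\Psi_1\Psi_2$, expand $\Psi_2(ta)$ in an $N$-basis of $T$. It contains $\End_{T_{e+1}}(T)$. It contains $D_i$ because $D_i(ta)=tD_i(a)+[D_i,t](a)$.

The monomials $\partial^\alpha$, $0\le\alpha_i<p$, form a $T_{e+1}$-basis of $\End_{T_e}(T_{e+1})$. So every element of $\End_{T_e}(T)$ has the form $\sum\Psi_\alpha D^\alpha$ with $\Psi_\alpha\in\End_{T_{e+1}}(T)$, and it belongs to our subalgebra. Therefore $E_e\subset H'$.\Endproof

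\subsection{}
We now prove Theorem \ref{main}. If $B$ is free over $A$, then $A$ is regular by flat descent. This gives (ii)$\Rightarrow$(i) in part (1) and the sufficiency in part (2).

If (ii) holds, then every $\Delta(b)$ is an $A$-multiple of $\Delta((y^\alpha))$, so (iii) holds. Conversely, assume (iii). By Galois theory $\D_G\ne0$, so the $y^\alpha$ form a basis of $\Frac(B)$ over $\Frac(A)$. By Cramer's rule, the coordinates of an element of $B$ in this basis are quotients $\Delta(b)/\Delta((y^\alpha))$. They lie in $B\cap\Frac(A)=A$, which proves (ii).

Suppose finally that $A$ is regular. Then $B$ is free over $A$, and $N=B/\m_AB$ has dimension $|G|$ over $k$. By Nakayama's lemma, any lift of a $k$-basis of $N$ is an $A$-basis of $B$. Moreover, the image of $\m_A$ in $\m/\m^2$ has codimension $\edim N$. So all remaining assertions follow once we show that $\edim N\le\nu(|G|)$ and, in the situation of part (1), that $N$ has a $p$-basis over $k$.

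Completion at the maximal ideals does not change $N$ and commutes with taking invariants \cite[\S4.1]{Wewers}. So we may assume that $B$ is complete. We may also assume $d\ge1$, since otherwise $G$ is trivial.

If ${\rm char}(k)=0$, the action is linearizable, and $A$ is a power series ring in homogeneous invariants of degrees $d_i$ with $\prod d_i=|G|$ \cite{Chevalley,Serre}. Then $\edim N$ is the number of $i$ with $d_i>1$, which is at most $\nu(|G|)$.

If ${\rm char}(k)=p>0$, then Lemmas \ref{lemtop} and \ref{lemstep} show, by descending induction on $e$, that $E_0=\End_k(N)$ is admissible. Both claims now follow from Proposition \ref{propalg}. This completes the proof of Theorem \ref{main}.\Endproof

\begin{rem}
The argument also applies to a finite extension $A\subset B$ of regular local rings of characteristic $p$, with residue field $k$, such that $B^{p^e}\subset A$. Take $G$ trivial and $\Theta$ empty. After completion we have $B\subset A_e$, so $E_e$ consists of multiplications. Lemma \ref{lemstep} and Proposition \ref{propalg} (ii) then show that $B$ has a $p$-basis over $A$ in the sense of Section \ref{sec1}. For $e=1$ this is the theorem of Kimura and Niitsuma \cite{KN}.
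\end{rem}

\end{document}
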